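\documentclass[twocolumn,amsmath,amssymb,prx,floatfix]{revtex4-2}

\begin{document}

\title{A protocol for near-deterministic single quantum emitters in high-purity silicon with focused carbon ion beams and photon-triggered erasure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum photonic circuits in silicon require exactly one emitter at each of many predefined sites. Focused carbon ion beams can place telecom G centers in high-purity wafers. However, the number of centers per site is random, and Poisson statistics limits single occupancy to 37\%. Here, we show theoretically that one implantation pass and one cooldown can remove this limit. Each site is overfilled, and a weak erasing laser pulse is fired whenever the average photon count rate since the previous pulse exceeds a fixed threshold. Under stated assumptions on erasure and readout, we prove that this process stops by itself at one center with arbitrarily high probability, for any nonzero initial number. Furthermore, we derive a lower bound on the readout time of any erasure protocol based on the same photon counts and reach it to within 7\% in the limit of small error. With published yields and count rates, and assumed tolerances, the calculated single occupancy exceeds 99\% for about 4~s of readout per site. The protocol has not been tested experimentally.
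\end{abstract}


\maketitle

Color centers provide single photons and spin-photon interfaces in materials suitable for integrated optics \cite{Aharonovich}.
Focused ion beams (FIB) define their position on the nanoscale \cite{Hoeflich}.
However, an ion beam sets only the average number of centers, whereas a circuit needs exactly one at every site.
For 100 independent sites, a single-occupancy probability $P_1 = 0.6$ gives a circuit yield below $10^{-22}$, and $P_1 = 0.99$ gives 37\%.

This problem is pressing for the G center in silicon, a dicarbon defect that emits single photons in the telecom O-band \cite{Hollenbach20, Redjem, Sandholzer}.
With a Si-FIB and a carbon-rich wafer, $P_1 = (62 \pm 31)\%$ has been measured \cite{Hollenbach22}, the highest value known to us for this center.
Hollenbach \emph{et al.} \cite{Hollenbach24} extended local activation to high-purity silicon by developing a C-FIB.
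Their multi-step protocol combines broad-beam carbon implantation, annealing and C-FIB activation.
They reported sub-100-nm resolution and a yield of about 0.7\% per ion, but the number of centers in a given spot remains random.

In other hosts, this randomness has been reduced by feedback.
Repeated implantation with \emph{in situ} photoluminescence (PL) gave single defects at 9 of 13 sites in SiC \cite{Chandrasekaran}, and monitored laser writing reached 96\% in diamond \cite{Chen}.
In hBN, accidental pairs have been corrected by heralded photobleaching \cite{Nunez}.
G centers can also be removed locally with light \cite{Prabhu, Jhuria, Gu}, and Gu \emph{et al.} \cite{Gu} suggested erasing an ensemble down to one emitter in a closed loop.
That idea is our starting point.
However, erasure is itself random, and its progress is seen only through shot noise on a large background.
We are not aware of a previous control rule with a guaranteed success probability for this task, or of a limit on its speed.
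Both are obtained below, with proofs in the Theoretical section.

For comparison, we start with feedback that only adds centers.
If each implantation adds a Poisson-distributed number, then $R$ rounds with optimal doses and perfect readout leave a failure probability
\begin{equation}
1 - P_1 \geq \left[ 1 + \tfrac{1}{2} R + \tfrac{1}{6} \ln (R+1) \right]^{-1} .
\label{add}
\end{equation}
This follows from a recursion known in communication theory \cite{Shah}.
Reaching 99\% takes at least 197 rounds.
With separate implantation and cryogenic PL instruments, as in Ref.~\cite{Hollenbach24}, every round is a thermal cycle.

We therefore use the C-FIB once, at a dose for which the probability $p_0$ of an empty site is small.
The surplus is removed in the cryostat.
The erasing laser has to resolve only neighboring sites, because the positions within a site are already set by the ions.
We make two assumptions about a site with $N$ centers.

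(i) \emph{Erasure.}
Given the entire past, a pulse removes the centers independently, with probabilities $q_i$ in a range $0 < q_{\min} \leq q_i \leq q < 1$.
The $q_i$ may be unknown, unequal and dependent on the history.
Independently of these removals, the pulse may create new centers, at most $c < 1$ on average.
Between pulses, $N$ does not change.

(ii) \emph{Readout.}
Detector clicks are Poissonian, with a rate that may fluctuate.
The background contributes between $B_{\min}$ and $B_{\max}$, and each center between $b_{\min}$ and $b_{\max}$.
The dimmest pair is brighter than the brightest single center,
\begin{equation}
r_2 \equiv B_{\min} + 2 b_{\min} > r_1 \equiv B_{\max} + b_{\max} .
\label{window}
\end{equation}
We write $\Delta = r_2 - r_1$ and note that $r_2 \leq 2 r_1$.

The control rule needs one counter and one clock, both reset at the start and after every pulse.
With $C(t)$ the number of clicks in the readout time $t$ since the reset, a pulse is fired as soon as
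\begin{equation}
C(t) > \theta t , \qquad \theta = \frac{r_2 - r_1}{\ln (r_2 / r_1)} .
\label{rule}
\end{equation}
Since $r_1 < \theta < r_2$, two or more centers trigger the next pulse with certainty.
A single center does so with probability at most $\rho = r_1 / \theta$, however long it is observed.
It thus receives on average no more than $A = \rho / (1 - \rho)$ further pulses, regardless of how weak they are.
The rule is related to the cumulative-sum test \cite{Page}, which has been proposed for switching off the pump of a single-photon source \cite{Raghunathan}, and to the problem of accelerating and detecting a change \cite{Song}.
Here, each new maximum of the cumulative sum releases a pulse, and $N$ is never estimated.

Our first result is that the pulses stop by themselves and leave at most one center.
For any initial number $N_0 \geq 1$, the probability $\varepsilon$ of not ending with exactly one obeys
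\begin{equation}
\varepsilon \leq 1 - \frac{2 (1-q)}{(2-q)(1 + A q)} \leq \left( A + \tfrac{1}{2} \right) q .
\label{error}
\end{equation}
The first inequality is an equality for two identical centers with a fixed background and $c = 0$.
The bound does not involve $N_0$, $q_{\min}$ or $c$.
The implantation statistics therefore enters only through $p_0$, and $\varepsilon$ can be lowered at will by weakening the pulses.

The price is time.
From here on we take $c = 0$ unless stated otherwise.
The mean readout time $T$ until $N \leq 1$ and the mean total number of pulses $J$ satisfy
\begin{equation}
T \leq \frac{q_{\min}^{-1} + \ln N_0}{\Delta} , \qquad
J \leq \frac{\ln N_0}{q_{\min}} + N_0 + A .
\label{time}
\end{equation}
By concavity, a random $N_0$ may be replaced by its mean over the occupied sites.
In practice, one leaves a site when no pulse has been fired for a time $t_0$.
The mean total readout time is then at most $T + (A+1) t_0$, and
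\begin{equation}
P_1 \geq 1 - p_0 - \left( A + \tfrac{1}{2} \right) q - J e^{- \Gamma t_0} ,
\label{total}
\end{equation}
where $\Gamma = r_2 - \theta - \theta \ln (r_2 / \theta) > 0$.

Our second result shows that more elaborate processing of the clicks can gain little.
Consider $N_0 \geq 2$ identical centers with the count rate $B + N b$.
Allow any protocol that chooses the times and strengths of the erasing pulses from the past clicks, even with $N_0$ known.
If it reaches $N \leq 1$ in a mean readout time $T$ and empties the site with probability $\varepsilon$, then
\begin{equation}
T \geq \frac{(1 - \varepsilon)^2}{2 D \varepsilon} , \qquad
D = r_2 \ln \frac{r_2}{r_1} - (r_2 - r_1) .
\label{limit}
\end{equation}
The leading term is unchanged if the protocol may also fail by stopping with several centers left.
Let $T_{\mathrm{opt}}$ be the least mean total readout time compatible with a failure probability of at most $\varepsilon$.
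For every fixed $N_0 \geq 2$ and every background,
\begin{equation}
\frac{1 - o(1)}{2 D \varepsilon} \leq T_{\mathrm{opt}} \leq \frac{1.07 + o(1)}{2 D \varepsilon}
\qquad (\varepsilon \to 0) .
\label{optimal}
\end{equation}
For $N_0 = 2$, rule~(\ref{rule}) itself meets the upper bound.
For larger $N_0$, it does so after a coarse stage of the same rule that aims at two centers.

To estimate the performance in high-purity silicon, we use the multi-step data of Ref.~\cite{Hollenbach24}.
The G-center signal grows with the ion number as $n_{\mathrm{C}}^{0.6}$, and the threshold $n_{\mathrm{C}} \approx 150$ is interpreted there as one center.
On this calibration, 3000 ions, or 0.5~ms at 1~pA, create 6.03 centers on average.
Poisson statistics then gives $p_0 = 0.24\%$.
This input can be checked directly by counting dark spots.

We take $b = 6000 \, \mathrm{s^{-1}}$, just under half the single-center saturation rate of Ref.~\cite{Hollenbach22}.
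The value $g^{(2)}(0) = 0.7$ found before background correction in Ref.~\cite{Hollenbach24} corresponds to $[b / (b + B)]^2 = 0.3$, i.e., $B \approx 5000 \, \mathrm{s^{-1}}$.
We assume tolerances of $\pm 15\%$ for $b$, $\pm 6\%$ for $B$ and a factor of two for the erasure probability.
Then $r_1 = 12200 \, \mathrm{s^{-1}}$, $r_2 = 14900 \, \mathrm{s^{-1}}$, $\theta = 13505 \, \mathrm{s^{-1}}$, $A = 9.35$ and $\Gamma = 67.4 \, \mathrm{s^{-1}}$.
For $q = 2 q_{\min} = 5 \times 10^{-4}$ and $t_0 = 0.25 \, \mathrm{s}$, Eq.~(\ref{time}) gives $T < 1.5 \, \mathrm{s}$ and $J < 7300$.
The three losses in Eq.~(\ref{total}) are 0.24\%, 0.49\% and 0.04\%.
Hence $P_1 > 99.2\%$, with less than 4.1~s of readout per site (Table~\ref{compare}).

\begin{table}[t]
\caption{Probability of exactly one G center per site. The first row is measured in carbon-rich silicon. The others are calculated for Poisson creation statistics.}
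\begin{center}
\begin{tabular}{|l|c|c|}
Protocol & FIB passes & $P_1$ \\
\hline
Si-FIB \cite{Hollenbach22} & 1 & $(62 \pm 31)\%$ \\
Optimal single dose & 1 & $37\%$ \\
Implant and inspect & 10 & $< 85\%$ \\
Implant and inspect & 196 & $< 99\%$ \\
Overfill and erase, Eq.~(\ref{rule}) & 1 & $> 99.2\%$ \\
\end{tabular}
\end{center}
\label{compare}
\end{table}

The erasing exposure and any settling time after each pulse come in addition to the readout.
In this example, the pulses add up to at most about four erasure time constants of the most fragile center, nearly independent of $q$.
This can dominate the processing time, since reported exposures range from 15~s in waveguides \cite{Prabhu} to thousands of seconds in unpatterned silicon-on-insulator (SOI) \cite{Gu}.

A further property of the protocol is that the surviving center is one of those written by the C-FIB.
If all centers in a spot have the same fixed erasure probability, each is equally likely to outlast the others.
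The probability of ending with a single center outside a given region is then at most the mean fraction written outside it.
The FIB resolution at the overfilling dose is thus retained, provided that the pulses do not displace the centers.
For $c > 0$, the probability that the laser creates any center at the site is at most $c$ times the bound on $J$ in Eq.~(\ref{time}).

These results are conditional on (i) and (ii), and neither has been verified for the wafer of Ref.~\cite{Hollenbach24}.
Assumption (ii) is supported by the step-like count rates and stable emission of FIB-written centers \cite{Hollenbach22}, but it can fail in cavities, where brightness depends strongly on position.
If a fraction of the sites violates either assumption, that fraction must be subtracted in Eq.~(\ref{total}).
The erasure experiments \cite{Prabhu, Jhuria, Gu} used SOI, so a high-purity device layer is the natural first test.
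That test should include the linewidth of the survivor, because shifts and broadening can precede deactivation \cite{Prabhu}.
Finally, the protocol does not control co-created W centers, and it does not raise the yield per ion.
It spends 20 times the threshold dose to gain control of the number.

In conclusion, overfilling with a C-FIB followed by photon-triggered erasure turns a random number of G centers into exactly one within a single cooldown.
The failure probability has an explicit bound that tolerates background, unequal emitters and unknown implantation statistics.
For identical emitters and small errors, the readout time can be brought within 7\% of the shot-noise limit.

The derivation does not use the structure of the G center.
It applies to any emitter that satisfies (i) and (ii).
B centers in hBN, for which monitored photobleaching is already available \cite{Nunez}, are a candidate for a direct test of Eqs.~(\ref{error}) and (\ref{time}).

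\section*{Theoretical section}

\subsection*{Repeated implantation}

Let $V_R$ be the best success probability for an empty site with $R$ rounds left, so that $V_0 = 0$.
A round with Poisson mean $\mu$ succeeds with probability $\mu e^{-\mu}$ and leaves the site empty with probability $e^{-\mu}$.
Therefore \cite{Shah}
\begin{equation*}
V_R = \max_{\mu \geq 0} \, e^{-\mu} (\mu + V_{R-1}) = e^{V_{R-1} - 1} ,
\end{equation*}
and $f_R = 1 - V_R$ obeys $1 / f_R = \frac{1}{2} + \frac{1}{2} \coth (f_{R-1} / 2)$.
From $1 \leq z \coth z \leq 1 + z^2 / 3$ we obtain
\begin{equation*}
\frac{1}{2} \leq \frac{1}{f_R} - \frac{1}{f_{R-1}} \leq \frac{1}{2} + \frac{f_{R-1}}{12} .
\end{equation*}
The left inequality gives $f_j \leq 2 / (j + 2)$.
Inserting this on the right and summing gives Eq.~(\ref{add}).

\subsection*{Trigger statistics}

For a constant click rate $r$, let $X(t) = C(t) - \theta t$.
Let $\tau$ be the first time at which $X > 0$, and put $Y = X(\tau)$.

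The case $r < \theta$ is the classical ruin problem with zero initial capital \cite{Takacs, Feller}, whose solution we recall.
Reversing the increments on $[0,t]$ maps paths that stay nonpositive to paths that end at their running minimum.
The process tends to $-\infty$ and reaches new minima only by drifting at speed $\theta$.
The mean time spent before $\tau$ in an interval $dz$ at level $-z$ is therefore $dz / \theta$.
A click at that level triggers if $z < 1$, with $Y = 1 - z$.
So $Y$ has the defective density $r / \theta$ on $(0,1)$, and
\begin{equation}
\Pr (\tau < \infty) = r / \theta .
\label{ruin}
\end{equation}

For $r > \theta$, define $r^* < \theta$ by $\ln (r / r^*) = (r - r^*) / \theta \equiv \alpha$.
The likelihood ratio of rate $r$ to rate $r^*$ at time $\tau$ is $e^{\alpha C - (r - r^*) \tau} = e^{\alpha Y}$.
Hence $Y$ has the density $(r^* / \theta) e^{\alpha y}$ on $(0,1)$, with total mass one and mean $(r - \theta) / (r - r^*)$.
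Stopping the martingale $X(t) - (r - \theta) t$ at $\min (\tau, t)$, where $X \leq 1$, shows that $\langle \tau \rangle$ is finite.
Wald's identity $\langle Y \rangle = (r - \theta) \langle \tau \rangle$ then gives
\begin{equation}
\langle \tau \rangle = 1 / (r - r^*) .
\label{wait}
\end{equation}
Our choice of $\theta$ makes $r^* = r_1$ at $r = r_2$, and $r^*$ decreases with $r$.

A click stream with a rate bounded above (below) can be realized as a subset (superset) of a Poisson stream at the bounding rate.
Adding clicks can only advance the trigger.
Thus, for $N \leq 1$, the trigger probability is at most $\rho$ given any past.
For $N = k \geq 2$, the rate is at least $r_1 + (k-1) \Delta$, because $\Delta \leq b_{\min}$.
The trigger is then certain, and
\begin{equation}
\langle \tau \rangle \leq \frac{1}{(k-1) \Delta} .
\label{waitk}
\end{equation}

\subsection*{Success probability}

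We first show that the pulses stop, allowing $c > 0$.
Let $N_j$ be the number after pulse $j$, set to zero if that pulse is never fired.
Since $\langle N_{j+1} \rangle \leq (1 - q_{\min}) \langle N_j \rangle + c$, the means are bounded.
By Fatou's lemma, almost surely $N_j \leq k$ infinitely often for some finite $k$.
On each such occasion, the probability that at most one more pulse follows is at least $(1 - c) q_{\min}^k (1 - \rho)$, since the next pulse may empty the site and be the last.
The conditional Borel--Cantelli lemma shows that the pulses end.
The final number is at most one, since $N \geq 2$ always triggers.
It remains to bound the probability of ever reaching $N = 0$.

Consider a pulse acting on $k \geq 2$ centers, and let $\pi_0$ be the probability that it creates none.
It empties the site with probability $Q_0 = \pi_0 \prod_i q_i$ and leaves one center with probability
\begin{equation*}
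Q_1 \geq Q_0 \sum_{i=1}^k \frac{1 - q_i}{q_i} \geq \frac{2 (1-q)}{q} \, Q_0 .
\end{equation*}
Sum this inequality over all histories in which $N \leq 1$ has not yet occurred.
The two sums add up to one, so the first entry into $N \leq 1$ is at $N = 0$ with probability at most $w = q / (2 - q) \leq q$.

Let $u$ and $v$ be the suprema, over all pasts, of the probability of reaching zero from a reset with $N = 1$ and with $N \geq 2$, respectively.
We have shown that $v \leq w + (1 - w) u$.
A pulse on one center leads to zero with probability at most $\pi_0 q$, and to $N \geq 2$ with probability at most $1 - \pi_0$.
It is fired with probability at most $\rho$, so
\begin{align*}
u &\leq \rho \left\{ u + (1 - u) \left[ \pi_0 q + (1 - \pi_0) w \right] \right\} \\
  &\leq \rho \left[ u + (1 - u) q \right] .
\end{align*}
Hence $1 - u \geq 1 / (1 + A q)$ and $1 - v \geq (1 - w) / (1 + A q)$.
This is the first inequality of Eq.~(\ref{error}).
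For two identical centers with a fixed background and $c = 0$, each step is an equality.
Since $r_2 \leq 2 r_1$, we have $\rho \geq \ln 2$ and $A > \frac{1}{2}$.
The second inequality follows from $(1 - q/2)(1 + A q) \leq 1 + (A - \frac{1}{2}) q$ and
\begin{equation*}
\left[ 1 - (A + \tfrac{1}{2}) q \right] \left[ 1 + (A - \tfrac{1}{2}) q \right] \leq 1 - q .
\end{equation*}

\subsection*{Readout time}

For $c = 0$, the number never rises.
With $s = 1 - q_{\min}$, the mean number of pulses fired at $N = k$ is at most
\begin{equation*}
\frac{1}{1 - s^k} \leq 1 + \frac{s}{k q_{\min}} ,
\end{equation*}
where we used $s^{-k} \geq 1 + k q_{\min} / s$.
Summing over $2 \leq k \leq N_0$ and adding $\sum_{l \geq 1} \rho^l = A$ for the pulses at $N \leq 1$ bounds $J$.
Weighting the terms with Eq.~(\ref{waitk}) and using $\sum_{k \geq 2} 1 / [k (k-1)] = 1$ gives $T \Delta \leq 1 + \ln N_0 + s / q_{\min}$.
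This proves Eq.~(\ref{time}).
For $c > 0$, the same count applies up to the first creation, which gives the stated bound on its probability.

With the time-out, the intervals at $N \leq 1$ number at most $A + 1$ on average, and each lasts at most $t_0$.
A time-out at $N \geq 2$ requires $C(t_0) \leq \theta t_0$.
By the Chernoff bound for a Poisson variable of mean $r_2 t_0$, this has probability at most $e^{- \Gamma t_0}$ per interval.
A union bound over the intervals gives Eq.~(\ref{total}).

\subsection*{Shot-noise limit}

We need one inequality.
Let $U, U' \geq 0$ be independent and identically distributed, and put $\eta = \langle e^{- |U - U'|} \rangle$.
Then
\begin{equation}
\langle \min (U, U') \rangle \geq \frac{(1 - \eta)^2}{2 \eta} .
\label{lemma}
\end{equation}
To prove it, define $S(z) = \Pr (U > z)$ and $\psi (z) = \langle e^{U - z} \, \mathbf{1}_{U \leq z} \rangle$ for $z \geq 0$.
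Exchanging integration and averaging gives
\begin{gather*}
\int S^2 dz = \langle \min (U, U') \rangle , \qquad \int \psi^2 dz = \frac{\eta}{2} , \\
\int S \psi \, dz = \frac{1 - \eta}{2} .
\end{gather*}
The Cauchy--Schwarz inequality yields Eq.~(\ref{lemma}).

Now take $N_0 = 2$.
Assign to a pulse of strength $q$ the exposure $- \ln (1 - q)$.
The two centers disappear when the accumulated exposure reaches independent unit-exponential thresholds $\xi$ and $\xi'$.
Introduce a reference experiment in which the same controller receives clicks at rate $r_2$ forever.
Let $t_x$ be the time at which it reaches exposure $x$, and let $m(x) = \langle t_x \rangle_{\mathrm{ref}}$.
The real and reference experiments coincide until the first erasure, so
\begin{equation*}
T = \langle \min [ m(\xi), m(\xi') ] \rangle .
\end{equation*}
We may assume $T < \infty$.
The nondecreasing function $m$ is then finite everywhere.

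Fix the thresholds and call them $x < y$.
Up to $t_y$, the two experiments differ only in that the real rate is $r_1$ after $t_x$.
Their log-likelihood ratio is
\begin{equation*}
Z = (r_2 - r_1)(t_y - t_x) - C_{xy} \ln (r_2 / r_1) ,
\end{equation*}
where $C_{xy}$ counts the clicks in $(t_x, t_y]$.
Wald's identity gives $\langle Z \rangle_{\mathrm{ref}} = - D [ m(y) - m(x) ]$.
The site is emptied if the real experiment reaches exposure $y$.
By Jensen's inequality, this has probability
\begin{equation}
\ell = \langle e^Z \rangle_{\mathrm{ref}} \geq e^{- D [ m(y) - m(x) ]} .
\label{jensen}
\end{equation}
With $U = D m(\xi)$ and $U' = D m(\xi')$, averaging over the thresholds gives $\varepsilon \geq \eta$.
Equation~(\ref{limit}) follows from Eq.~(\ref{lemma}), whose right side decreases with $\eta$.
For $N_0 > 2$, condition on the history up to the exposure at which two centers remain.
Their residual thresholds are again independent and exponential, and the rest of the current pulse counts as exposure at time zero.
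The bound holds for each history and survives averaging because it is convex in $\varepsilon$.

Next, let the protocol stop at will, with $\varepsilon$ counting every outcome $N \neq 1$.
For $N_0 = 2$, truncate $t_x$ at the stopping time, so that $T$ as defined by $m$ is at most the mean total readout time.
Let $p(y)$ be the reference probability of reaching exposure $y$.
Stopping below $y$ while both thresholds exceed $y$ is a failure, so $1 - p(y) \leq \varepsilon e^{2y}$.
For $\varepsilon \leq \frac{1}{4}$ and $y \leq y_0 = \frac{1}{4} \ln (1 / \varepsilon)$, we thus have $p(y) \geq p_* = 1 - \sqrt{\varepsilon} \geq \frac{1}{2}$.
The relative entropy of the reference record with respect to the real one, up to $t_y$, is $D [ m(y) - m(x) ]$.
It cannot increase if we record only whether $y$ is reached.
It is therefore at least $- p(y) \ln \ell - h(p(y))$, with $h$ the binary entropy.
In place of Eq.~(\ref{jensen}), we obtain
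\begin{equation*}
\ell \geq \exp \left\{ - \frac{D [ m(y) - m(x) ] + h(p_*)}{p_*} \right\} .
\end{equation*}
Apply Eq.~(\ref{lemma}) to $U = D m(\xi) / p_*$ and $U' = D m(\xi') / p_*$, conditioned on $\xi, \xi' \leq y_0$.
This event has probability $\kappa = (1 - \varepsilon^{1/4})^2$, and we find
\begin{equation*}
D T \geq \kappa p_* \frac{(1 - \eta)^2}{2 \eta} , \qquad
\eta \leq \frac{\varepsilon}{\kappa} \, e^{h(p_*) / p_*} .
\end{equation*}
As $\kappa, p_* \to 1$, this is the lower bound of Eq.~(\ref{optimal}).
For each $\beta < 1$ there is consequently a constant $M$ with $2 D T \geq \beta / \varepsilon - M$ for all $\varepsilon$.
This bound is convex, so it extends to $N_0 > 2$ by conditioning as before.

\subsection*{Approach to the limit}

Take identical centers, let $q \to 0$ and choose $t_0 = q^{-1/3} / b$.
The time-out then adds $o(1/q)$ to the time and $o(q)$ to the error.
For $N_0 = 2$, Eq.~(\ref{wait}) gives $T = 1 / [ b q (2 - q) ]$.
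Put $a = \ln (r_2 / r_1) \leq \ln 2$ and $\delta = (a/2) \coth (a/2) - 1$, so that $0 \leq \delta \leq a^2 / 12$.
Then $\rho = 1 + \delta - a/2$ and $D / b = \delta + a/2$.
With Eq.~(\ref{error}), the product $2 D \varepsilon T$ tends to
\begin{align*}
\frac{D}{b} \left( A + \frac{1}{2} \right)
&= \frac{(a/2 + \delta)(2 - a/2 + \delta)}{a - 2 \delta} \\
&\leq 1 + \frac{a / 12 + a^3 / 144}{1 - a/6} < 1.07 .
\end{align*}
Here the first expression increases with $\delta$ and the second with $a$.

For fixed $N_0 > 2$, first run rule~(\ref{rule}) with $(r_1, r_2)$ replaced by $(B + 2b, B + 3b)$ and with pulse strength $q' = q^{2/3}$.
The readout-time estimates, shifted by one center, show that this stage takes a mean time $o(1/q)$ and ends at $N > 2$ with probability $o(q)$.
For $k \geq 3$ centers, the binomial probabilities of leaving one center or none are at most $q' / (1 - q')$ and $[q' / (1 - q')]^2$ times that of leaving two.
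The first entry into $N \leq 2$ is therefore at one with probability $O(q')$ and at zero with probability $O(q'^2)$.
By comparison with a Poisson stream of rate $B + 2b$, the number of later pulses in this stage is at most a geometric variable $L$.
It is independent of the erasures, and its distribution does not depend on $q$.
These pulses remove a lone center with probability at most $q' \langle L \rangle$, and both centers of a pair with probability at most $q'^2 \langle L^2 \rangle$.
The coarse stage thus empties the site with probability $O(q'^2) = o(q)$.
Following it with the original rule gives, to leading order, no more time or error than for $N_0 = 2$.
This proves the upper bound of Eq.~(\ref{optimal}).

\end{document}
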